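\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}

\title{Monopole determinants, mass gaps and conformal windows\\ at finite rank for simple gauge groups on $\mathbb R^3\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate in closed form the one-loop determinant around an elementary monopole on $\mathbb R^3\times S^1$, for every simple gauge group, every representation and generic holonomy. This fixes the coefficients of the monopole and magnetic bion operators. We obtain the small-circle mass gap, including its normalization, for $Sp(2N)$, $SO(N)$, $G_2$ and $F_4$ with fundamental fermions, and a parameter-free formula for $SU(2)$ with adjoint fermions. The mass gap criterion for conformality is then evaluated without a large $N$ approximation, and is extended to the exceptional groups.
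\end{abstract}

\section{Introduction}

\subsection{Motivation}

On a small circle, the mass gap of a non-supersymmetric gauge theory can be calculated semiclassically. Poppitz and \"Unsal proposed that its dependence on the circle size distinguishes confining from conformal theories \cite{PU1,PU2}, and Golkar applied this idea to $Sp(2N)$ and $SO(N)$ \cite{Golkar}. Those estimates retain only the exponential factor shared by most of the dual photons at large $N$. The unknown coefficients of the monopole operators and their composites were identified in \cite{Golkar} as the obstacle to treating finite $N$ and the exceptional groups.

Parts of this problem have been solved. The integral over the separation of the constituents of a bion is known for general groups \cite{AU}. For $SU(2)$ with adjoint fermions, the next-to-leading dependence of the gap on the circle size was found in \cite{AP}. The missing ingredient is the determinant of the covariant Laplacian in the monopole background. It cancels in supersymmetric theories \cite{DHK,APT}. Otherwise it is known for a periodic isospin triplet \cite{Zarembo,DGPS} and for a doublet \cite{GS}, the two cases needed for the gluons of $SU(N)$ \cite{Slizovskiy}. Other theories need more. The gluons of $Sp(2N)$, $SO(2N+1)$ and $F_4$ contain triplets with a real mass, those of $G_2$ contain isospin $3/2$, and two-index matter can contain isospin $2$.

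Here we solve the fluctuation equation for arbitrary isospin and real mass, and carry the result through to the mass gap. The calculations are asymptotic as the circle shrinks, at the usual level of rigor of semiclassical field theory. The step from the small circle to $\mathbb R^4$ remains the conjecture of \cite{PU1}.

\subsection{Outline}

In section \ref{sec:det} we calculate the determinant. The main result is \eqref{eq:main}--\eqref{eq:F}. As a check, it reproduces the two caloron constants known in the literature.

In section \ref{sec:conf} we derive the coefficients of the monopoles \eqref{eq:zeta} and bions \eqref{eq:bion}, and the dual photon masses \eqref{eq:mass}. We then go through the gauge groups. The resulting estimates are compared with earlier ones in section \ref{sec:comp}, and section \ref{sec:concl} lists what remains open. Two appendices treat the Dirac monopole and the Kaluza-Klein sum.

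\subsection{Notation}

The circle has length $L$ and the vacuum angle is zero. The gauge group $G$ is simple, with rank $l$ and dual Coxeter number $h^\vee$. Long roots have length squared $2$. The simple roots are $\alpha_1,\dots,\alpha_l$ and $\alpha_0$ is the lowest root. The Kac labels satisfy $\sum_ik_i^\vee\alpha_i^\vee=0$ and $\sum_ik_i^\vee=h^\vee$. There are $n_f$ periodic massless Weyl fermions in a representation $\cR$ of Dynkin index $T$, so that $\beta_0=(11h^\vee-2n_fT)/3$.

The holonomy is $e^{2\pi ia}$, with
\begin{equation}
\nu_i=\alpha_i(a)+\delta_{i0}>0,\qquad v_i=2\pi\nu_i/L .
\end{equation}
For a weight $w$, let $x_w$ be the fractional part of $w(a)$, and
\begin{equation}
\theta_w=\log\frac{\Gamma(1-x_w)}{\Gamma(x_w)} .
\end{equation}
We assume $x_w\neq0$ for all nonzero weights, so that all charged fields are massive. Sums over weights include multiplicity.

Determinants are zeta-regularized at the scale $\mu$, and $g=g(\mu)$ is the Pauli-Villars coupling. We write $\gamma$ for Euler's constant, $\psi$ for the digamma function and $B_4$ for the Bernoulli polynomial. Glaisher's constant $A$ is given by $\log A=\frac1{12}(\gamma+\log2\pi)-\zeta'(2)/2\pi^2$.

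\section{The monopole determinant}\label{sec:det}

\subsection{Monopole backgrounds}

The $i$-th elementary monopole is the Prasad-Sommerfield solution embedded along $\alpha_i$, with a twist around the circle when $i=0$ \cite{Lee,DHK}. Its action is
\begin{equation}
S_i=\frac{8\pi^2}{g^2}Q_i,\qquad Q_i=(\alpha_i^\vee,a)+\delta_{i0},\qquad \sum_ik_i^\vee Q_i=1 .
\label{eq:Q}
\end{equation}
At distance $r$ from its center the holonomy is
\begin{equation}
a(r)=a-\tfrac12\nu_i\,[1-P(v_ir)]\,\alpha_i^\vee,\qquad P(r)=\coth r-\frac1r .
\label{eq:profile}
\end{equation}

A Kaluza-Klein mode $(w,n)$ has real mass $2\pi(n+w(a))/L$ and isospin projection $m_w=w(\alpha_i^\vee)/2$. The raising operator sends it to $(w+\alpha_i,n+\delta_{i0})$ and increases its real mass by $v_i$. The modes therefore fall into multiplets of isospin $j$. In units $v_i=1$, the Laplacian on one multiplet is the three-dimensional operator
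\begin{equation}
H_j(z)=-D_kD_k+(z+\Phi)^2,\qquad \Phi=P(r)\,\hat x^aT^a ,
\end{equation}
where $z$ is the mean real mass. We define
\begin{equation}
\kappa_m=z+m,\qquad \epsilon_m=\operatorname{sign}\kappa_m,\qquad \eta_m=\epsilon_m m .
\end{equation}
The multiplet contributes $\sum_m\eta_m$ to the index $I_i$ of one Weyl fermion \cite{Callias,Weinberg}. This vanishes for $|z|>j$.

\subsection{Calculating the determinant}

Let $W_j(z)$ be the integral of the density $-\partial_s\tr\langle x|H_j^{-s}|x\rangle|_{s=0}$ over a ball of radius $R$. Terms that vanish as $R\to\infty$ are dropped throughout. Under a change $\delta U$ of the potential, $W_j$ changes by $\int\tr(\delta U\,\cG)$ plus a flux through the boundary, where $\cG$ is the regularized Green function at coincident points.

At total angular momentum $J$ the components have $|m|\le\min(j,J)$, and the zero-energy radial equation is
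\begin{equation}
u_m''=\left[(z+mP)^2+\frac{J(J+1)-m^2}{r^2}+\frac{j(j+1)-m^2}{\sinh^2r}\right]u_m-\frac{b_mu_{m+1}+b_{m-1}u_{m-1}}{r\sinh r},
\label{eq:radial}
\end{equation}
with $b_m^2=(j-m)(j+m+1)(J-m)(J+m+1)$. The replacements $\coth r\to1$ and $1/\sinh r\to0$ decouple the components and give the Dirac monopole, which we label by $D$.

Let $\mathcal U_J(r)$ be a matrix of independent regular solutions, normalized so that the leading term of its determinant at $r=0$ does not depend on $z$. Set
\begin{equation}
Y_J(z)=\lim_{r\to\infty}\left|\det\mathcal U_J/\det\mathcal U_J^D\right| .
\end{equation}
The two backgrounds differ by exponentially small terms at large $r$, so their boundary fluxes agree. The Gelfand-Yaglom formula \cite{GY} then gives
\begin{equation}
\delta\Big(W_j-\sum_mW^D_m\Big)=\sum_J(2J+1)\,\delta\log Y_J .
\label{eq:GY}
\end{equation}
No subtraction is needed on the right. At large $J$, the radial Green function times $2J+1$ is $r$ times the identity, plus an off-diagonal $O(1/J)$ term, plus $O(1/J^2)$. The first term cancels between the two problems and the second drops out of the trace.

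Equation \eqref{eq:GY} also holds when a common positive mass squared is added to both operators and varied. We can therefore integrate it along a path that avoids the gapless points $z=-m$, and a single integration constant serves for all $z$.

\subsubsection{Solving the radial equation}

The key observation is that \eqref{eq:radial} is solved by a product of two ladders of Infeld-Hull type \cite{IH}. Let $\mathsf s(r)$ be $\sinh r$ or $r$, let $c_m=m\,\mathsf s'/\mathsf s+\xi$, and suppose that
\begin{equation}
(\partial_r\pm c_m)f_m=-(\ell\mp m)f_{m\pm1}/\mathsf s .
\label{eq:ladder}
\end{equation}
Composing the two relations gives $f_m''=[c_m^2+(\ell(\ell+1)-m^2)/\mathsf s^2]f_m$. For the following functions, \eqref{eq:ladder} reduces to the standard contiguous relations in the first hypergeometric parameter:
\begin{equation}
\begin{aligned}
p_m(\ell,\xi)&=\frac{e^{(\ell-m-\xi)r}}{\sinh^\ell r}\,{}_2F_1(m-\ell,\xi-\ell;-2\ell;1-e^{-2r}), &c_m&=m\coth r+\xi,\\
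\tilde p_m(\tilde\ell,\lambda)&=\frac{e^{\lambda r}}{r^{\tilde\ell}}\,{}_1F_1(m-\tilde\ell;-2\tilde\ell;-2\lambda r), &\tilde c_m&=m/r-\lambda .
\end{aligned}
\end{equation}
Now take
\begin{equation}
u_m=p_m(\ell,z-\lambda)\,\tilde p_m(\tilde\ell,\lambda).
\label{eq:product}
\end{equation}
We have $c_m-\tilde c_m=z+mP$ and
\[
2p'\tilde p'=\sum_\pm(p'\pm cp)(\tilde p'\pm\tilde c\tilde p)-2c\tilde c\,p\tilde p .
\]
For $(\ell,\tilde\ell)=(j,-J-1)$ or $(-j-1,J)$, it follows that $u_m$ obeys \eqref{eq:radial} with $(\ell\mp m)(\tilde\ell\mp m)$ as the coefficient of $u_{m\pm1}/(r\sinh r)$. These coefficients are negative, and the two that connect $m$ and $m+1$ have product $b_m^2$. A constant rescaling of the components gives exactly \eqref{eq:radial}.

We will also use the form of \eqref{eq:product} near the origin. It is $r^{|J-j|+1}$ times a power series in $r$, whose $n$-th coefficient is a polynomial of degree at most $n$ in $(z,\lambda)$. In particular, these solutions are regular.

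\subsubsection{Partial waves with $J\ge j$}

Take $(\ell,\tilde\ell)=(j,-J-1)$ and $\lambda=z+k$, with $k=-j,\dots,j$. The ${}_2F_1$ terminates and the ladder closes at $m=\pm j$, so we have $2j+1$ solutions.

By Euler's transformation $p_m(j,-k)=O(e^{-|m-k|r})$, and for $m=k$ it has a nonzero limit. The other factor grows as $e^{|z+k|r}$ up to a power. In the determinant, every permutation other than the identity is therefore exponentially suppressed. On the diagonal, $\tilde p_m(-J-1,z+m)$ is precisely the regular solution of the Dirac problem. The determinant thus approaches a nonzero, $z$-independent multiple of $\det\mathcal U^D_J$.

The regular solutions of \eqref{eq:radial} have orbital momenta $J-j,\dots,J+j$. At the origin the determinant therefore starts at $r^{(2j+1)(J+1)}$, which is $j(2j+1)$ orders above the product of the leading powers of its entries. Its coefficient is a polynomial of degree at most $j(2j+1)$ in $z$ and the $2j+1$ values of $\lambda$, antisymmetric in the latter. It must be a constant times their Vandermonde determinant, which does not depend on $z$.

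We conclude that \emph{$Y_J$ is independent of $z$ for all $J\ge j$}. Only finitely many partial waves remain.

\subsubsection{Partial waves with $J<j$}

Take $(\ell,\tilde\ell)=(-j-1,J)$. The series for $\tilde p_m$ is now defined through order $\lambda^{2J}$, and to that order the ladder closes at $m=\pm J$. The coefficients of $\lambda^0,\dots,\lambda^{2J}$ in \eqref{eq:product} are our $2J+1$ solutions. The $n$-th starts at $r^{j-J+1+n}$ with a $z$-independent coefficient, so the determinant is correctly normalized at the origin.

At large $r$, Gauss' formula gives
\begin{equation}
p_m(-j-1,z-\lambda)\simeq\frac{(2j+1)!}{2^{j+1}(j+\eta_m)!}\,
\frac{e^{(|\kappa_m|-\epsilon_m\lambda)r}}{\prod_{k:\ \eta_m\le\epsilon_mk\le j}(|\kappa_k|-\epsilon_m\lambda)} .
\end{equation}
By Kummer's transformation, $r^Je^{-\epsilon_m\lambda r}\tilde p_m(J,\lambda)$ agrees through order $\lambda^{2J}$ with a polynomial in $\lambda r$, whose highest term is $(J+\eta_m)!\,(-2\epsilon_m\lambda r)^{J-\eta_m}/(2J)!$. The Dirac solution behaves as
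\begin{equation}
\tilde p_m(-J-1,\kappa_m)\simeq\frac{(2J+1)!}{(J-\eta_m)!}\,\frac{e^{|\kappa_m|r}\,r^{-\eta_m}}{(2|\kappa_m|)^{J+1+\eta_m}} .
\end{equation}
Only the highest term of the polynomial survives in the ratio. Up to a $z$-independent factor, $Y_J$ is the determinant of the first $2J+1$ Taylor coefficients of the functions
\begin{equation}
\frac{|\kappa_m|^{J+1+\eta_m}}{(j+\eta_m)!}\,\frac{\lambda^{J-\eta_m}}{\prod_{k:\ \eta_m\le\epsilon_mk\le j}(|\kappa_k|-\epsilon_m\lambda)},\qquad |m|\le J .
\end{equation}

Let $N_\pm$ be the number of these $m$ with $\epsilon_m=\pm1$, and divide each row by its lowest coefficient. If $N_+N_-=0$, the remaining matrix is triangular. Otherwise, triangular row operations turn the rows into $\lambda^n/\Pi_\pm$ with $0\le n<N_\pm$, where
\begin{equation}
\Pi_\pm(\lambda)=\prod_{|k|\le j,\ \epsilon_k=\pm1}(1-\lambda/\kappa_k).
\end{equation}
Multiplying all rows by $\Pi_-$ does not change the determinant, and turns $N_-$ of them into monomials. Write $\Pi_-/\Pi_+=\sum_nd_n\lambda^n$, with $d_n=0$ for $n<0$. Collecting the factors removed from the rows, and choosing the overall constant, we get
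\begin{equation}
Y_J(z)=\frac{\left|\det(d_{N_-+n'-n})_{1\le n,n'\le N_+}\right|}{\prod_{k=J+1}^j(k+z)^{N_+}(k-z)^{N_-}}\ \prod_{|m|\le J}\frac{(j+m)!}{(j+\eta_m)!}\,|\kappa_m|^{N_{-\epsilon_m}} .
\label{eq:Y}
\end{equation}
For $z>J$ this is $\prod_{k=J+1}^j(k+z)^{-2J-1}$. It is nonzero, which confirms that our solutions are independent.

\subsubsection{The result}

The Dirac determinant $W_m^D$ is calculated in appendix \ref{app:Dirac}. It involves the constants
\begin{equation}
C_n=\frac{n^3}{6}(1+\log2)+n\left(2\log A-\frac1{12}\right)-\sum_{k=1}^{n-1}k(n-k)\log k .
\label{eq:Cn}
\end{equation}
Inserting \eqref{eq:WD} and \eqref{eq:Y} into \eqref{eq:GY}, with $X_m=|\kappa_m|R$, we find
\begin{align}
W_j(z)&=\sum_m\left[-\frac29X_m^3+\eta_mX_m^2-2\eta_m^2X_m+\frac23\eta_m^3\log R+\frac{\eta_m}6\log|\kappa_m|\right]+K_j(z),\label{eq:W}\\
K_j(z)&=\sum_{|z|<m\le j}C_{2m}+\sum_{m:\ \eta_m>0}\binom{2\eta_m+1}{3}\log|\kappa_m|+\sum_{J<j}(2J+1)\log Y_J(z).\label{eq:K}
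\end{align}
Here $J$ differs from $j$ by an integer, and $z=0$ is understood as a limit. Since $\sum_{J<k}(2J+1)^2=\binom{2k+1}3$, the function $K_j$ vanishes for $|z|>j$.

The integration constant has been fixed at large $z$, where the heat kernel expansion gives $W_j=-\frac1{6\pi}\int\tr(z+\Phi)^3+O(1/z)$. This agrees with \eqref{eq:W}, because odd powers of $\Phi$ are traceless and $r^2P^2-(r-1)^2=-[r^2(\coth r-1)]'$ integrates to zero.

For $|z|<j$, the first few cases are
\begin{equation}
\begin{gathered}
K_{1/2}=C_1,\qquad K_1=C_2+\log(1-|z|),\\
K_{3/2}=\begin{cases}C_3+4\log(\frac32-|z|),&|z|>\frac12,\\ C_1+C_3+2\log(\frac32-2z^2),&|z|<\frac12 .\end{cases}
\end{gathered}
\end{equation}

The sum over Kaluza-Klein modes is done in appendix \ref{app:KK}. We restore units. For a function $V(a)$, with $\partial$ the derivative along $\alpha_i^\vee$, define
\begin{equation}
\mathcal D_R[V]=\frac{4\pi R^3}{3L^3}V-\frac{R^2}{2L^2}\partial V+\frac{R}{8\pi L}\partial^2V-\frac{\partial^3V}{96\pi^2}\log\frac{2\pi R}L .
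\end{equation}
These are the divergent terms of $L^{-3}\int_{r<R}V(a(r))\,d^3x$. Let $V_\cR=\frac{2\pi^2}3\sum_wB_4(x_w)$ be the one-loop potential of a complex scalar \cite{GPY}. The determinant in any representation is then
\begin{equation}
\boxed{\ \log\det{}_\cR(-D^2)=\mathcal D_R[V_\cR]+F_i(\cR)\ }
\label{eq:main}
\end{equation}
with
\begin{equation}
\begin{split}
F_i(\cR)=\sum_{w\neq0}\bigg\{&\frac{4m_w^3-m_w}6(1-2x_w)\log\nu_i+\frac{m_w}6\theta_w\\
&+\frac{m_w^2\nu_i}3\left(\log\frac{\mu L}{4\pi\nu_i}-\frac12\right)+\frac{c_*}3m_w^4\nu_i\bigg\}+\sum_{|z|<j}K_j(z),
\end{split}
\label{eq:F}
\end{equation}
where
\begin{equation}
c_*=4\log\pi-4\gamma-\frac{13}3-\frac{\pi^2}9 .
\end{equation}
The last sum in \eqref{eq:F} runs over the finitely many multiplets with nonzero index.

\subsection{Two checks}

Both known caloron determinants were obtained by a different method, using ADHM Green functions. At large separation of the constituents, each should equal $\sum_iF_i$ plus terms proportional to the volume and to the separations. The terms in $\theta_w$ cancel in this sum.

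For the fundamental of $SU(N)$, each monopole sees one tower of doublets, and one doublet in all has $|z|<\frac12$. We find
\begin{equation}
\sum_iF_i=\frac16\log\mu L-\frac16\sum_i\nu_i\log\nu_i-\frac{13}{72}-\frac{\pi^2}{216}+\frac{\log\pi}6-\frac{\zeta'(2)}{\pi^2},
\end{equation}
in agreement with \cite{GS}, including the constant.

For the adjoint of $SU(2)$ we find
\begin{equation}
F_0+F_1=\frac23\log\frac{\mu L}2+\sum_{i=0,1}\Big(1-\frac83\nu_i\Big)\log\nu_i+2f,
\end{equation}
where
\begin{equation}
f=\frac43\log2\pi-\gamma-\frac49-\frac{\pi^2}{27}-\frac{2\zeta'(2)}{\pi^2}\approx1.2533 .
\label{eq:f}
\end{equation}
With the zero mode measure quoted in section \ref{sec:coeff}, the constant in the caloron weight, equation (5) of \cite{DGPS}, becomes
\begin{equation}
\frac{64}{\pi^2}\exp\left(\frac89-\frac{16\gamma}3+\frac{2\pi^2}{27}+\frac{4\zeta'(2)}{\pi^2}\right)\approx1.0314,
\end{equation}
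which is the value found there.

\section{Conformality bounds}\label{sec:conf}

From now on $\cR$ is self-conjugate, so that no Chern-Simons terms arise. As in \cite{SU,Golkar}, we allow a smooth deformation $V_{\rm def}$ of the holonomy potential, of the same order as the one-loop term. The three-dimensional potential is $V/L^3$, with
\begin{equation}
V=V_{\rm adj}-n_fV_\cR+V_{\rm def},
\end{equation}
and we take its minimum to be nondegenerate. We work in the dilute gas expansion, in which the leading action of a composite is the sum of the actions of its constituents.

\subsection{Coefficients of the monopole and bion operators}\label{sec:coeff}

The four bosonic zero modes give the measure $\mu^4S_i^2\,d^3x/(2\pi v_i)$ \cite{DHK}. Each fermion zero mode of unit norm gives $\mu^{-1/2}$.

Let $D$ be the Weyl operator, with $DD^\dagger=-D_\mu D_\mu$, and let $\Xi_i=\log(\det'D^\dagger D/\det DD^\dagger)$. In background Feynman gauge, gluons and ghosts contribute $e^{-\Xi_i}/\det(-D^2)$ and a Weyl fermion contributes $e^{\Xi_i/4}\det(-D^2)$. For each multiplet, the difference of the heat traces of $D^\dagger D$ and $DD^\dagger$ is $\sum_m\eta_m\operatorname{erf}(|\kappa_m|\sqrt\tau)$ \cite{Callias,Weinberg}. Removing the zero modes and taking the Mellin transform gives $-2\eta_m\log(2|\kappa_m|/\mu)$ per component. Hence, as in the supersymmetric case \cite{APT},
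\begin{equation}
\Xi_i(\cR)=-2\sum_{w\neq0}m_w\left[(1-2x_w)\log\frac{4\pi}{\mu L}+\theta_w\right].
\end{equation}

The infrared divergences in \eqref{eq:main} are cut off by the mass of the holonomy. We match at $L\ll R\ll L/g$, as is done for a monopole with a light Higgs field \cite{Gardner}. Inside the ball, the deformation contributes
\begin{equation}
\frac1{L^3}\int_{r<R}V_{\rm def}(a(r))\,d^3x=\mathcal D_R[V_{\rm def}]+F_i^{\rm def},
\end{equation}
which defines $F_i^{\rm def}$ as a one-dimensional integral along \eqref{eq:profile}.

Outside the ball, $\phi=a(r)-a$ has kinetic term $4\pi^2(\nabla\phi)^2/g^2L$ and mass matrix $M^2=g^2V''/8\pi^2L^2$. Since $S_i$ is exactly linear in $a$, the core acts as a point source, and $\phi=-Le^{-Mr}\alpha_i^\vee/4\pi r$. The quadratic action exceeds its massless value by $\pi L(\alpha_i^\vee,M\alpha_i^\vee)/g^2$. This includes the term of $\mathcal D_R[V]$ linear in $R$. The cubic vertex gives exponential integrals, whose lower limit cancels $\log R$. Higher vertices are negligible. In an eigenbasis of $M$, with $\alpha^b$ the components of $\alpha_i^\vee$, the total is
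\begin{equation}
\delta_i=\frac{\pi L}{g^2}(\alpha_i^\vee,M\alpha_i^\vee)+\frac1{96\pi^2}\sum_{b,c,d}V'''_{bcd}\,\alpha^b\alpha^c\alpha^d\left[\gamma+\log\frac{(M_b+M_c+M_d)L}{2\pi}\right].
\label{eq:delta}
\end{equation}
The first term is positive and of order $1/g$. Its role for $SU(2)$ was pointed out in \cite{AP}.

One more exterior term is of order one. The one-loop density \eqref{eq:density} contains a term linear in $\nabla^2\phi$. For a screened tail, its exterior integral is minus its flux through $r=R$, that is, $-\eta_m/6$ per mode. This replaces $F_i$ by $\tilde F_i=F_i-\frac16\sum_wm_w(1-2x_w)$. Derivative terms of second order in the fields give $O(L/R)$.

The monopole operator is therefore $\zeta_i\,e^{i(\alpha_i^\vee,\sigma)}$ times its normalized zero modes, where $\sigma$ is the dual photon and
\begin{equation}
\begin{split}
\zeta_i=\mu^{4-n_fI_i/2}\,\frac{S_i^2}{2\pi v_i}\exp\Big\{&-S_i-\delta_i-F_i^{\rm def}-\tilde F_i({\rm adj})-\Xi_i({\rm adj})\\
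&+n_f\big[\tilde F_i(\cR)+\tfrac14\Xi_i(\cR)\big]\Big\}.
\end{split}
\label{eq:zeta}
\end{equation}
The relative error vanishes as $g\to0$. Using $\sum_wm_w^2\nu_i=TQ_i$ and $\sum_wm_w(1-2x_w)=I_i-2TQ_i$, the explicit power of $\mu$ is $\beta_0Q_i$, as the renormalization group requires.

In $S_i$, the holonomy $a$ is the minimum of the effective potential in the same gauge, including its $O(g^2)$ displacement. In a deformed theory it is an input parameter. An $O(g^2)$ redefinition of $a$ rescales the individual $\zeta_i$ and leaves $\prod_i\zeta_i^{k_i^\vee}$ unchanged.

We turn to the bions \cite{Unsal}, following \cite{AP,AU} for the integral over the separation. Suppose that $i$ and $k$ are linked in the extended Dynkin diagram, and that the zero modes of each come from one triplet with $z=0$. Let $e_i$ be the unit zero-weight vector of that triplet. The zero modes are proportional to the magnetic field, and $\int B^2d^3x=4\pi v_i$. Their normalized tail is thus $\sqrt{4\pi L/v_i}\,e_i$ times the free propagator, which has magnitude $1/4\pi Lr^2$.

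Each flavor exchanged between monopole $i$ and anti-monopole $k$ then gives $(e_i\cdot e_k)^2/v_iv_kr^4$. The magnetic repulsion gives $e^{-r_{ik}/r}$, with $r_{ik}=2\pi L|(\alpha_i^\vee,\alpha_k^\vee)|/g^2$. Since $r_{ik}\gg1/M$, holonomy exchange can be neglected. Integrating over the separation, the operator of charge $\alpha_i^\vee-\alpha_k^\vee$ has coefficient
\begin{equation}
\zeta_{ik}=4\pi\,(4n_f-4)!\;\zeta_i\zeta_k\left[\frac{(e_i\cdot e_k)^2}{v_iv_k}\right]^{n_f}r_{ik}^{\,3-4n_f}.
\label{eq:bion}
\end{equation}

\subsection{The mass gap and the critical number of flavors}

The dual photon Lagrangian is $g^2(\nabla\sigma)^2/16\pi^2L-2\sum_A\zeta_A\cos(\beta_A,\sigma)$. The sum runs over excitations without zero modes, with magnetic charges $\pm\beta_A$. The squared masses are the eigenvalues of
\begin{equation}
m_\sigma^2=\frac{16\pi^2L}{g^2}\sum_A\zeta_A\,\beta_A\otimes\beta_A .
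\label{eq:mass}
\end{equation}
A composite with net monopole numbers $n_i$ contributes only if $\sum_in_iI_i=0$. On this hyperplane the map $n\mapsto\sum_in_i\alpha_i^\vee$ is injective, because $\sum_ik_i^\vee I_i=2T\neq0$. We meet two situations.

\paragraph{(a) One monopole carries all the zero modes.} The other $l$ monopoles have independent charges and give mass to all photons. Composites are exponentially small corrections. Equations \eqref{eq:zeta} and \eqref{eq:mass} give every mass with its normalization, at any generic holonomy. The lightest has exponential factor $e^{-8\pi^2\chi/g^2}$, where $\chi=\frac12\max_{I_i=0}Q_i$.

\paragraph{(b) Several monopoles carry one neutral triplet each,} their nodes form a connected diagram, and the other monopoles have no zero modes. Here we take the holonomy $a=\rho/h^\vee$, with $\rho$ the Weyl vector, at which all $Q_i=1/h^\vee$. The monopoles without zero modes leave some photons massless. The linked pairs complete their charges to a spanning set, so $\chi=1/h^\vee$.

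If every two of these nodes are linked, \eqref{eq:bion} gives the normalization as well. Otherwise, unlinked pairs occur at the same exponential order, and we have not calculated their coefficients. They cannot cancel the linked pairs, because $\cR$ is real in these cases and the measure is nonnegative. The linked pairs then give a lower bound on the gap.

Unlinked pairs are also suppressed by $e^{-c/g}$ with $c>0$. At separation $r$, the quadratic term in \eqref{eq:delta} becomes $\pi L/g^2$ times
\[
(\beta,\hat M\beta)+(\alpha_i^\vee,(M-\hat M)\alpha_i^\vee)+(\alpha_k^\vee,(M-\hat M)\alpha_k^\vee),
\]
where $\beta=\alpha_i^\vee-\alpha_k^\vee$ and $\hat M=(1-e^{-Mr})/r$. This expression is positive and of order $g/L$, uniformly in $r$.

\medskip
In both situations, the mass of the lightest photon is
\begin{equation}
m_\sigma=\Lambda\,(\Lambda L)^{\chi\beta_0-1}e^{-c(g)/g},
\end{equation}
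where $\Lambda$ is the strong scale, $g=g(1/L)$, and $c(g)$ stays between two positive constants as $L\to0$. Thus $m_\sigma/\Lambda$ tends to zero if $\chi\beta_0\ge1$ and to infinity otherwise. The criterion of \cite{PU1} associates the second behavior with conformality, and gives
\begin{equation}
n_f^*<n_f<\frac{11h^\vee}{2T},\qquad n_f^*=\frac{11h^\vee-3/\chi}{2T}.
\end{equation}
The marginal theory $n_f=n_f^*$ lies on the confining side, which extends the $SU(2)$ result of \cite{AP}.

The estimate depends on the holonomy, so a choice has to be made. By \eqref{eq:Q}, $\min_iQ_i\le1/h^\vee$, with equality only at $a=\rho/h^\vee$. This is the holonomy at which the monopole gas is most dilute. It is also the supersymmetric vacuum \cite{DHK}, and for $SU(N)$ it is the center-symmetric point used in \cite{PU1}. With this choice,
\begin{equation}
n_f^*=\frac{5h^\vee}{2T}\quad\text{in case (a)},\qquad n_f^*=\frac{4h^\vee}{T}\quad\text{in case (b)}.
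\label{eq:nf}
\end{equation}

To decide which case applies, note that a multiplet has nonzero index only if the reflection in $\alpha_i$ changes the sign of one of its real masses. Among the affine roots, this reflection changes the sign of $\pm\alpha_i$ alone. For adjoint fermions every monopole therefore carries exactly one neutral triplet. If the nonzero weights of $\cR$ are the short roots, only the short-root monopoles do. In both cases $(e_i\cdot e_k)^2$ is the squared cosine of the angle between the linked roots, and is nonzero.

\subsection{Conformal windows for $Sp(2N)$}

\subsubsection{Adjoint fermions}

This is case (b), so $n_f^*=4$ for every $N$. The same holds for every simple group.

For $Sp(2)=SU(2)$ with $2\le n_f\le5$, no deformation is needed. Center symmetry fixes $\nu_0=\nu_1=\frac12$, so that $V'''=0$, $\Xi_i=0$ and $M^2=g^2(n_f-1)/3L^2$. At $\mu=1/L$ we have $\tilde F_i=f$, given in \eqref{eq:f}. The bion has charge $2\alpha_1^\vee$ and $r_{01}=4\pi L/g^2$. The mass contains no free parameter:
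\begin{equation}
m_\sigma=\frac{64\sqrt2\,\pi^2}{L}\sqrt{(4n_f-4)!}\left(\frac{e^f}{16\pi^3}\right)^{n_f-1}g^{4n_f-8}\exp\left(-\frac{4\pi^2}{g^2}-\frac{2\pi}g\sqrt{\frac{n_f-1}3}\right).
\end{equation}

\subsubsection{Fundamental fermions}

We take $n_f$ even. The real masses are proportional to $n\pm a_b$, with $\frac12>a_1>\dots>a_N>0$. Only the reflection in $\alpha_N$ changes a sign, so this is case (a), with $Q_0=1-2a_1$ and $Q_i=2(a_i-a_{i+1})$ for $0<i<N$. Equation \eqref{eq:nf} gives $n_f^*=5(N+1)$.

At the holonomy of \cite{Golkar}, $\chi=1/2N$ for $N\ge2$. We then recover the value $5N+11$, now without a large $N$ approximation.

\subsubsection{Two-index antisymmetric fermions}

The nonzero weights are the short roots, so the zero modes sit on $\alpha_1,\dots,\alpha_{N-1}$. For $N\ge3$ this is case (b), and
\begin{equation}
n_f^*=4\,\frac{N+1}{N-1}.
\end{equation}
For $N=3$ the normalization is also determined. For $N=2$ we are in case (a) and $n_f^*=15/2$.

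\subsection{Conformal windows for $SO(N)$}

Adjoint fermions again give $n_f^*=4$. For vector fermions only the monopole $\alpha_l$ has zero modes \cite{Golkar}. This is case (a), and
\begin{equation}
n_f^*=\tfrac52(N-2),\qquad N\ge5 .
\end{equation}
For even $N$, the point $\rho/h^\vee$ has massless charged fermions, and this value is the limit from $a_l>0$.

For two-index symmetric fermions our result is partial. The indices are $[6,2,\dots,2,6]$ \cite{Golkar}, and \eqref{eq:zeta} gives all the monopole coefficients. As $a\to\rho/h^\vee$, the bions along $\alpha_1,\dots,\alpha_{l-1}$ give $l-2$ photons whose masses change behavior at $n_f=4(N-2)/(N+2)$. However, any composite with $n_0+n_l\neq0$ and no zero modes has at least four constituents. One photon is therefore lighter, and we have not calculated its mass.

\subsection{Conformal windows for the exceptional groups}

For adjoint fermions, $n_f^*=4$ for all five groups.

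The nonzero weights of the $\mathbf 7$ of $G_2$ are the short roots, and there is one short node. This is case (a) with $h^\vee=4$ and $T=1$, so $n_f^*=10$.

The nonzero weights of the $\mathbf{26}$ of $F_4$ are also the short roots, and the two short nodes are linked. Three photons receive mass from monopoles, and the fourth from a single bion with $(e_i\cdot e_k)^2=\frac14$. With $h^\vee=9$ and $T=3$ we get $n_f^*=12$. In both theories the normalization of the gap is determined.

\section{Comparison with other estimates}\label{sec:comp}

Table \ref{tab} lists our values next to those of \cite{Golkar} and the worldline estimates \cite{Armoni} quoted there.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c|c|c|}
\hline
Theory & This paper & Ref.~\cite{Golkar} & Worldline & Asymptotic freedom\\\hline
$Sp(2N)$, adjoint & $4$ & $4+\frac3{2(N+1)}$ & $4$ & $\frac{11}2$\\
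$Sp(2N)$, fundamental & $5(N+1)$ & $5N+11$ & $8(N+1)$ & $11(N+1)$\\
$Sp(2N)$, antisym., $N\ge3$ & $4\frac{N+1}{N-1}$ & $4+\frac{19}{2(N-1)}$ & $4\frac{N+1}{N-1}$ & $\frac{11}2\frac{N+1}{N-1}$\\
$SO(N)$, adjoint & $4$ & $4-\frac3{N-2}$ & $4$ & $\frac{11}2$\\
$SO(N)$, vector & $\frac52(N-2)$ & $\frac52N-11$ & $4(N-2)$ & $\frac{11}2(N-2)$\\
Exceptional, adjoint & $4$ & -- & -- & $\frac{11}2$\\
$G_2$, $\mathbf 7$ & $10$ & -- & -- & $22$\\
$F_4$, $\mathbf{26}$ & $12$ & -- & -- & $\frac{33}2$\\\hline
\end{tabular}
\caption{Estimates of the lower boundary $n_f^*$, in Weyl flavors. Our values use $a=\rho/h^\vee$.}
\label{tab}
\end{table}

The large $N$ limits agree with \cite{Golkar}. At finite $N$, the earlier formulas assign different values to the same theory. For adjoint fermions they give $4.5$ for $Sp(4)$ and $3$ for $SO(5)$, and they give $3.25$ for $SO(6)$ against $4$ for $SU(4)$. Our values depend only on the Lie algebra and the representation. In case (b) they coincide with the worldline values at every rank, so the finite $N$ differences found in \cite{Golkar} came from the choice of holonomy.

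In case (a) our values are $5/8$ of the worldline ones. It was argued heuristically in \cite{PU2,Golkar} that the unrefined criterion is too low for such theories, and that one should trade fundamentals for adjoints. The table shows the unrefined values. That prescription, applied to our adjoint result, would give $4h^\vee/T$ here too.

Estimates based on anomalous dimensions can be found in \cite{JWLee} for the classical groups and in \cite{MPRS} for the exceptional ones. They rest on different assumptions, and our calculation does not decide between the approaches.

\section{Conclusion}\label{sec:concl}

The monopole determinant differs from that of a Dirac monopole only through finitely many partial waves, each of which is solvable. This gives the coefficient of every elementary monopole operator, for every simple gauge group and representation.

The mass gap is now known with its normalization for the fundamental representations of $Sp(2N)$, $SO(N)$, $G_2$ and $F_4$, the adjoints of $SU(2)$ and $SU(3)$, and the two-index antisymmetric representation of $Sp(6)$. For the remaining theories in table \ref{tab} we have its exact exponent at finite rank and an explicit lower bound.

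We have not calculated the coefficients of unlinked pairs, or of the larger composites needed for the symmetric representation of $SO(N)$. We have also not treated the windows of the $\mathbf{27}$ of $E_6$ and the $\mathbf{56}$ of $E_7$. Finally, our values of $n_f^*$ locate a change of behavior on a small circle. Whether that change marks the onset of conformality on $\mathbb R^4$ cannot be settled semiclassically.

\appendix

\section{The Dirac monopole}\label{app:Dirac}

Let $q=|m|$, $\kappa=|\kappa_m|$ and $X=\kappa R$. The potential is $U=\kappa^2-2\eta\kappa/r+q^2/r^2$ with $\eta=\pm q$. We interpolate between the two signs by letting $\eta$ vary in $[-q,q]$, where the operator stays positive. The divergence of $W^D$ at the origin depends on $q$ alone.

At large $r$ the heat kernel gives the density
\begin{equation}
-\frac{U^{3/2}}{6\pi}+\frac{\nabla^2U}{48\pi U^{1/2}}-\frac{(\nabla U)^2}{192\pi U^{3/2}}+\dots,
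\label{eq:density}
\end{equation}
whose variation has the flux $\nabla\delta U/48\pi U^{1/2}$. With $\varphi=4\pi r\,\cG$,
\begin{equation}
\delta W^D=\int_0^Rr\,\varphi\,\delta U\,dr+\frac{\delta(\eta\kappa)}{6\kappa}.
\label{eq:var}
\end{equation}

We first sum the partial waves, obtaining an analog of Hostler's formula for the Coulomb Green function \cite{Hostler}. Put $t=\kappa r$ and $V_J=1-2\eta/t+J(J+1)/t^2$. Let $u$ and $\bar u$ be the regular and decaying solutions of $u''=V_Ju$ with unit Wronskian, and let $y_J=u\bar u$. Up to a divergent constant, $\varphi=\sum_{J\ge q}(2J+1)y_J/t$. Define
\begin{equation}
Z_J=t^2u'\bar u'-(t^2-2\eta t+J^2)\,y_J .
\end{equation}
Set $\omega=(J+1)/t-\eta/(J+1)$ and $\varepsilon=1-\eta^2/(J+1)^2$. The map
\[
(u,u')\mapsto\big(u'+\omega u,\ \omega u'+(\omega^2+\varepsilon)u\big)
\]
takes solutions for $J+1$ to solutions for $J$. It multiplies both the Wronskian and $u'\bar u'-(\omega^2+\varepsilon)u\bar u$ by $-\varepsilon$. Hence $Z_J-Z_{J+1}=(2J+1)y_J$. At large $J$ the WKB approximation gives $Z_J/t=-J+O(1/J)$, so the sum telescopes to $\varphi=Z_q/t$. No constant is left over, since this has the required behavior $\varphi\to-t+\eta$ at large $t$.

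For $\eta=-q$ we have $\bar u\propto t^{-q}e^{-t}$, and $\varphi=-t-q$ exactly. Integrating \eqref{eq:var} in $\kappa$ gives
\begin{equation}
W^D\big|_{\eta=-q}=-\frac29X^3-qX^2-2q^2X-\frac q6\log\kappa+\text{const}.
\label{eq:minus}
\end{equation}

For general $\eta$, let $y=y_q$ and $E=u'\bar u'-V_qy$. From $E'=-V_q'y$ and $y''=2E+4V_qy$ we get
\begin{equation}
\varphi=tE+\frac{qy}t=\left[\frac{t(t-\eta)}2E+\frac\eta4y'\right]'-(q^2-\eta^2)\frac yt .
\end{equation}
The bracket equals $\eta(2q+1)/4$ at $t=0$. At large $t$, $E=-\sqrt{V_q}+O(t^{-3})$, and the bracket becomes $-t^2/2+\eta t-(\eta^2+q^2+q)/4$.

Differentiating the radial equation in $\eta$ gives $(\bar u\,\partial_\eta u'-\bar u'\partial_\eta u)'=-2y/t$. With its normalization at the origin fixed, $u\propto(2t)^{-\eta}e^t/\Gamma(q+1-\eta)$ at large $t$. Therefore $2\int_0^Xy\,dt/t=\log2X-\psi(q+1-\eta)$, and \eqref{eq:var} becomes
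\begin{equation}
\partial_\eta W^D=X^2-2\eta X+\frac{(q+\eta)(q+\eta+1)}2+(q^2-\eta^2)\big[\log2X-\psi(q+1-\eta)\big]+\frac16 .
\label{eq:deta}
\end{equation}

To integrate this we need, for $n=2q$,
\begin{equation}
\int_0^nt(n-t)\,\psi(1+t)\,dt=\sum_{k=1}^{n-1}k(n-k)\log k+\frac{n(n+1)}4-2n\log A .
\end{equation}
Both sides vanish at $n=0$. They agree at $n=1$, because $\int_0^1(2t-1)\log\Gamma(t)\,dt=-2\log A$. Their second differences also agree, that of the left side being $\frac12+n\int_0^1\psi(n+t)\,dt=\frac12+n\log n$.

The integral of \eqref{eq:deta} from $-q$ to $q$ is thus $nX^2+\frac{n^3}6\log X+C_n$. Together with \eqref{eq:minus},
\begin{equation}
\begin{split}
W^D_m={}&-\frac29X^3+\eta X^2-2\eta^2X+\frac\eta6\log\kappa\\
&+\mathbf 1_{\eta>0}\left[\binom{n+1}3\log\kappa+\frac{n^3}6\log R+C_n\right]+\text{const},
\end{split}
\label{eq:WD}
\end{equation}
where the constant depends only on $q$ and $R$.

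\section{The Kaluza-Klein sum}\label{app:KK}

In units $v_i=1$, a tower of multiplets has $z_n=z+n/\nu$, with $\nu=\nu_i$. The four-dimensional zeta function is the sum of the three-dimensional ones. At large $|z|$ these have an expansion in $|z|^{3-2p-2s}$, with coefficients that vanish at $s=0$. The only pole arises from $\sum_n|z_n|^{-1-2s}=\nu/s+O(1)$, so we need the coefficient of $|z|^{-1-2s}$ to order $s^2$.

The heat kernel terms without derivatives give $(4\pi)^{-3/2}\Gamma(s-\frac32)\tr|z+\Phi|^{3-2s}/\Gamma(s)$. They contribute $-s^2\int\tr\Phi^4/12\pi$ to this coefficient. The terms with derivatives are
\begin{equation}
\frac{e^{-\tau z^2}}{(4\pi\tau)^{3/2}}\tr\left[-\frac{\tau^2}{12}F_{kl}F_{kl}-\frac{\tau^2}6D^2(\Phi^2)+\frac{\tau^3z^2}3(D_k\Phi)^2\right],
\end{equation}
where we used $D^2\Phi=0$. With $D_k\Phi=\pm B_k$ and $\int\tr B^2=4\pi\sum_mm^2$, they contribute $-\frac s6[1-s(1+2\log2)]\sum_mm^2$. Therefore
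\begin{equation}
\log\det(-D^2)=\operatorname{f.p.}\sum_nW_j(z_n)\left|\frac{z_n}\mu\right|^{-2s}+\nu\sum_m\left[\frac{m^4}3\int_0^Rr^2P^4dr-\frac{m^2}6(1+2\log2)\right],
\label{eq:KK}
\end{equation}
where f.p.\ is the finite part at $s=0$.

The first four terms in \eqref{eq:W} are the term-by-term volume integral of $-\epsilon_m(z+Y)^3/6\pi$, with $Y=m-m/r$. Let $x$ be the value of $x_w$ for this component. Expanding in $Y$ and using the Hurwitz zeta function, we get
\begin{equation}
-\frac1{6\pi}\operatorname{f.p.}\sum_n\epsilon_m(z_n+Y)^3|z_n|^{-2s}=\frac{B_4(x-m\nu/r)}{12\pi\nu^3}-\frac{\nu Y^4}{12\pi}.
\end{equation}
The first term gives $\mathcal D_R[V_\cR]$, and also $\frac23m^3(1-2x)\log\nu$ when units are restored. The second cancels the divergent part of
\begin{equation}
\int_0^Rr^2P^4\,dr=\frac{R^3}3-2R^2+6R-4\log R+c_* .
\end{equation}
To evaluate this integral, write $\mathsf c=\coth r$ and use
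\begin{equation}
r^2P^4=\left[\frac{r^3+13r}3-\frac1r-\Big(r^2+\frac{13}3\Big)\mathsf c+\frac53r\mathsf c^2-\frac13r^2\mathsf c^3\right]'-\frac43r\mathsf c-\frac{4\mathsf c}r ,
\end{equation}
together with $\int_0^Rr\mathsf c\,dr=R^2/2+\pi^2/12$ and $\int_0^RP\,dr/r=\log(R/\pi)+\gamma$.

In the term $\frac16\eta_m\log|\kappa_m|$ we write $|z|^{-2s}=|\kappa_m|^{-2s}[1+2sm/\kappa_m+O(s/\kappa_m^2)]$. The leading piece sums to $\frac m6[\theta_w-(1-2x)\log\nu]$. In the next piece, $\sum_n|\kappa_m|^{-1-2s}\log|\kappa_m|=\nu/2s^2+O(1)$, which gives the finite part $\frac13m^2\nu\log\mu$. The remainder vanishes at $s=0$.

Finally, $K_j(z_n)$ is nonzero for only finitely many $n$. Adding these contributions in \eqref{eq:KK}, and restoring $\mu\to\mu L/2\pi\nu$, gives \eqref{eq:main} and \eqref{eq:F}.

\end{document}
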